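# The range of asymptotic stiffness of linear elastic shell lattice metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stiffness per unit volume fraction of a thin shell lattice converges to a tensor determined by its middle surface. We find the closure of the set of these tensors. It is an explicit convex set, and it contains the low-density limit of every porous microstructure. A single smooth open-cell shell of uniform thickness can therefore approach the Hashin–Shtrikman bounds for bulk and shear simultaneously, as well as every softer response. Triply periodic minimal surfaces (TPMS) cannot do this: their mean asymptotic shear modulus is always below two thirds of the optimum. For the Schwarz P and D surfaces we determine exactly which strains have zero asymptotic stiffness. On both surfaces, Young's modulus per unit volume fraction tends to zero in all but finitely many directions.

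## 1 Introduction

Shell lattices are obtained by thickening a smooth periodic surface. They are attractive because they can be light and stiff without enclosing any cavity. Intersecting plates are optimal in stiffness at low density, but they form closed cells. This raises two questions. How much stiffness, and how much freedom of design, is lost by insisting on one smooth open-cell surface? And are TPMS, the usual choice, close to the best such surfaces?

Zhang and Liu [2025] made these questions precise through the *asymptotic directional stiffness* (ADS). They bounded it by the energy of the affine deformation and proved that TPMS maximize it under hydrostatic strain. They also showed that only planes attain their bound for all strains. Other objectives were treated numerically, and the design of a prescribed tensor remained outside the scope of their method.

We answer both questions. Our contributions are the following.

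- We prove that positivity and the Zhang–Liu bound are, up to closure, the only restrictions on the asymptotic elastic tensor (Theorem 1). Smooth open-cell shells thus realize every low-density response available to any geometry.
- We prove that curvature costs a fixed amount of shear stiffness (Theorem 2). For a solid with Poisson's ratio 0.3, no TPMS reaches 62% of the optimal mean shear modulus.
- We compute the null spaces of the asymptotic elastic tensors of Schwarz P and D (Theorem 3). They have dimensions two and three, so neither lattice is stretching-dominated under all loads.

## 2 Related work

**Attainable elastic tensors.** Avellaneda [1987] showed that the bounds of Hashin and Shtrikman [1963], abbreviated HS, extend to a sharp anisotropic form indexed by measures on the sphere. Bourdin and Kohn [2008] showed that superposed walls suffice to attain them at low density. Milton and Cherkaev [1995] and Camar-Eddine and Seppecher [2003] realized arbitrary tensors when an arbitrarily stiff phase is available. For a given solid with void, Milton, Briane and Harutyunyan [2017] obtained a partial characterization, and Bogdan [2026, Theorem 18] recently completed it at every volume fraction. These results allow unrestricted geometry. What is new here is realization by one smooth embedded surface, with uniform thickness sent to zero first. Neither junctions nor bending stiffness are then available.

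**Plate and shell lattices.** Closed-cell plate lattices attaining the isotropic bounds were designed by Berger, Wadley and McMeeking [2017]. Smooth open-cell alternatives have been studied by simulation and optimization [Bonatti and Mohr 2019; Ma et al. 2021]. We know of no earlier proof that they can approach both bounds, or that P and D have vanishing asymptotic moduli.

**Statics of surfaces and frameworks.** Nassar [2025] and Sun et al. [2025] count the effective isometric deformations of doubly periodic shells. Our surfaces are triply periodic and have handles. We use three older ideas: the projective invariance of statics, due to Darboux and Sauer (see Izmestiev [2009]); the statics of assemblies of plane sheets [Whiteley 1987]; and the superposition of networks that each support a single load [Milton and Cherkaev 1995; Guevara Vasquez, Milton and Onofrei 2011]. The versions we need are proved below.

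## 3 Preliminary

### 3.1 Shell lattice

A *middle surface* $\omega$ is a smooth closed surface embedded in a cubic torus $\mathbb T^3$. The side length is immaterial, since ADS is invariant under dilation. We call $\omega$ *open-cell* if its lift to $\mathbb R^3$ is connected. The lift then divides space into two connected unbounded labyrinths.

We write $n$ for the unit normal, $P=I-n\otimes n$ for the tangential projection, and $b$ for the second fundamental form. The membrane strain of a displacement $u$ is $\gamma(u)=P\,\mathrm{sym}(\nabla u)P$. The distribution of $\pm n$ under normalized area is a probability measure $\nu_\omega$ on the projective plane.

The solid has Lamé coefficients with $\mu>0$ and $3\lambda+2\mu>0$. Put $\lambda_0=2\lambda\mu/(\lambda+2\mu)$, so that $-\mu<\lambda_0<2\mu$. The plane stress tensor

$$\mathbb P(n)\varepsilon=\lambda_0\,\mathrm{tr}(P\varepsilon)P+2\mu P\varepsilon P$$

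is positive definite on the space $\mathrm{Sym}_n$ of tangential symmetric tensors. Inverses are taken on that space. For a probability measure $\nu$ we set $\overline{\mathbb P}_\nu=\int\mathbb P(n)\,d\nu$.

### 3.2 Asymptotic stiffness

Let $\mathbf C_\epsilon$ and $\rho_\epsilon$ be the effective tensor and volume fraction of the shell of thickness $2\epsilon$. By Zhang and Liu [2025, Theorem 1], $\mathbf C_\epsilon/\rho_\epsilon$ converges as $\epsilon\to0$ to the tensor $\mathbf C_A(\omega)$ given by

$$E_A(\omega;\varepsilon)=\varepsilon:\mathbf C_A:\varepsilon=\inf_{u\in C^\infty(\omega;\mathbb R^3)}\frac1{|\omega|}\int_\omega(\varepsilon+\gamma(u)):\mathbb P:(\varepsilon+\gamma(u)).\tag{1}$$

The choice $u=0$ gives their bound

$$0\le\mathbf C_A(\omega)\le\overline{\mathbb P}_{\nu_\omega}.\tag{2}$$

### 3.3 Self-stress

A *stress* is an $L^2$ field of tangential symmetric tensors. On a piece of surface $\Sigma$, it *balances* the boundary traction $T$ if

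$$\int_\Sigma\sigma:\gamma(u)=\int_{\partial\Sigma}T\cdot u\quad\text{for all smooth }u.$$

A *self-stress* of $\omega$ is a stress for which $\int_\omega\sigma:\gamma(u)=0$ for all smooth $u$. Give stresses the inner product

$$\langle\sigma,\sigma'\rangle=\frac1{|\omega|}\int_\omega\sigma:\mathbb P^{-1}:\sigma'.$$

The space $\mathcal S$ of self-stresses is the orthogonal complement of the fields $\mathbb P\gamma(u)$. With $\Pi$ denoting orthogonal projection, (1) becomes

$$E_A(\omega;\varepsilon)=\|\Pi_{\mathcal S}(\mathbb P\varepsilon)\|^2.\tag{3}$$

Since $\gamma(\phi n)=-\phi b$, every self-stress satisfies

$$\sigma:b=0\quad\text{almost everywhere}.\tag{4}$$

The *wrench* of a load is its total force and moment, or equivalently its work on infinitesimal rigid motions. A *force* always comes with a line of action.

## 4 The range of ADS

### 4.1 Characterization theorem

**Theorem 1.** *Let $\nu$ be a probability measure on the projective plane and $\mathbf C$ an elastic tensor. There are open-cell middle surfaces $\omega_j$ with $\nu_{\omega_j}\to\nu$ weakly and $\mathbf C_A(\omega_j)\to\mathbf C$ if and only if $0\le\mathbf C\le\overline{\mathbb P}_\nu$. In particular, the closure of the set of asymptotic elastic tensors is the compact convex set*

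$$\mathcal G=\{\mathbf C:\ 0\le\mathbf C\le\overline{\mathbb P}_\nu\text{ for some probability measure }\nu\}.$$

The proof rests on the fact that a smooth surface can imitate a plate lattice whose stresses obey any prescribed linear constraints.

Let $m_1,\dots,m_N$ be nonzero integer vectors spanning $\mathbb R^3$, with repetitions allowed. Put $n_i=m_i/|m_i|$ and $\theta_i=|m_i|/\sum_j|m_j|$. The space of plate stresses is

$$\mathcal H=\bigoplus_i\mathrm{Sym}_{n_i},\qquad\|\tau\|^2=\sum_i\theta_i\,\tau_i:\mathbb P(n_i)^{-1}:\tau_i.$$

An affine strain $\varepsilon$ produces the stress $\iota\varepsilon=(\mathbb P(n_i)\varepsilon)_i$.

**Proposition 1.** *For every nonzero subspace $Z\subset\mathcal H$ there are open-cell middle surfaces $\omega_k$, of genus $O(k)$, such that $\nu_{\omega_k}\to\sum_i\theta_i\delta_{n_i}$ and*

$$E_A(\omega_k;\varepsilon)=\|\Pi_Z\iota\varepsilon\|^2+O(|\varepsilon|^2/k).$$

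The construction is given in Section 6.

*Proof of Theorem 1.* Necessity follows from (2). For sufficiency, suppose first that $\nu=\sum\theta_i\delta_{n_i}$ as above. Then $\|\iota\varepsilon\|^2=\varepsilon:\overline{\mathbb P}_\nu:\varepsilon$. Hence there is a self-adjoint operator $0\le M\le I$ on $\mathcal H$ with

$$\langle M\iota\varepsilon,\iota\varepsilon\rangle=\varepsilon:\mathbf C:\varepsilon.$$

We apply the standard dilation of a positive contraction to a projection. List every $m_i$ twice. This preserves $\nu$, replaces $\mathcal H$ by $\mathcal H\oplus\mathcal H$ with the averaged squared norm, and replaces $\iota\varepsilon$ by $(\iota\varepsilon,\iota\varepsilon)$. The map

$$V\tau=\big(M^{1/2}\tau+(I-M)^{1/2}\tau,\ M^{1/2}\tau-(I-M)^{1/2}\tau\big)$$

is an isometry, and $V^*(\iota\varepsilon,\iota\varepsilon)=M^{1/2}\iota\varepsilon$. Proposition 1 with $Z=V\mathcal H$ gives $\mathbf C_A(\omega_k)\to\mathbf C$.

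Measures of this special form are weakly dense. Indeed, approximate $\nu$ by a finite sum $\sum\alpha_i\delta_{v_i}$ with spanning directions, and round $t\alpha_iv_i$ to an integer vector for large $t$. Given such measures $\nu_j\to\nu$, write $\mathbf C=\overline{\mathbb P}_\nu^{1/2}M_0\overline{\mathbb P}_\nu^{1/2}$ with $0\le M_0\le I$. The tensors $\overline{\mathbb P}_{\nu_j}^{1/2}M_0\overline{\mathbb P}_{\nu_j}^{1/2}$ are covered by the first case and converge to $\mathbf C$. A diagonal sequence completes the proof. ∎

### 4.2 Comparison with arbitrary microstructures

For a measurable solid $\Omega\subset\mathbb T^3$ of volume fraction $\rho$, let $\mathbf C_\Omega$ be the effective tensor. It is defined by the infimum of the cell energy over smooth periodic correctors.

**Corollary 1.** *The possible limits of $\mathbf C_\Omega/\rho$ as $\rho\to0$ form exactly the set $\mathcal G$. Each is reached by smooth open-cell shell lattices of uniform thickness.*

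*Proof.* Attainability follows from Theorem 1 and (1). The converse is the classical HS bound, whose short proof we recall.

The function $\psi=(1_\Omega-\rho)/(1-\rho)$ equals one on $\Omega$, has mean zero, and has mean square $\rho/(1-\rho)$. The energy of $\varepsilon+\mathrm{sym}\nabla u$ in $\Omega$ is at most that of $\psi\varepsilon+\mathrm{sym}\nabla u$ in the fully solid torus. Minimize the latter one Fourier mode at a time. The minimum over $a$ of the solid's energy at $\varepsilon+\mathrm{sym}(a\otimes n)$ is $\varepsilon:\mathbb P(n):\varepsilon$. Thus

$$\mathbf C_\Omega\le\sum_{m\ne0}|\hat\psi_m|^2\,\mathbb P(m/|m|)=\frac{\rho}{1-\rho}\,\overline{\mathbb P}_\nu$$

for a probability measure $\nu$. Hence $(1-\rho)\mathbf C_\Omega/\rho\in\mathcal G$. ∎

**Relation to the isotropic bounds.** Define the bulk modulus and the mean shear modulus of a tensor by

$$K(\mathbf C)=\tfrac19\,I:\mathbf C:I,\qquad G(\mathbf C)=\tfrac1{10}\sum_{j=1}^5\varepsilon_j:\mathbf C:\varepsilon_j,$$

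where $(\varepsilon_j)$ is an orthonormal basis of traceless strains. For every $n$, their values on $\mathbb P(n)$ are

$$K^*=\tfrac49(\lambda_0+\mu),\qquad G^*=\tfrac1{15}(\lambda_0+7\mu).$$

These are the slopes of the HS upper bounds at zero density. Both functionals are monotone, and the uniform measure gives the isotropic tensor with moduli $(K^*,G^*)$. We obtain the following consequence.

**Corollary 2.** *An isotropic tensor is a limit of asymptotic elastic tensors of open-cell surfaces if and only if its moduli lie in $[0,K^*]\times[0,G^*]$.*

**Remark 1.** The supremum of any continuous objective $f(\mathbf C_A)$ over all surfaces equals its maximum over $\mathcal G$. Since $\overline{\mathbb P}_\nu$ depends only on the fourth moments of $\nu$, this is a finite-dimensional problem. It is a convex problem when $f$ is concave.

## 5 The asymptotic shear stiffness of TPMS

### 5.1 The cost of curvature

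**Theorem 2.** *Let $\alpha$ be the area fraction of $\omega$ on which $b\ne0$. Then*

$$G(\mathbf C_A)\le G^*-\frac{\lambda_0+\mu}{15}\,\alpha.$$

*If $\omega$ is minimal and has no planar component, then*

$$G(\mathbf C_A)\le\frac{\lambda_0+4\mu}{15}<\frac23G^*.$$

*Proof.* In (3), replace $\mathcal S$ by the larger space defined by (4). The projection is then pointwise, and

$$E_A(\omega;\varepsilon)\le\varepsilon:\overline{\mathbb P}_{\nu_\omega}:\varepsilon-\frac1{|\omega|}\int_{b\ne0}\frac{(\varepsilon:\mathbb Pb)^2}{b:\mathbb Pb}.$$

Write $b=b_0+HP$ with $b_0$ traceless. Summing the last integrand over the five strains $\varepsilon_j$ gives

$$\frac{4\mu^2|b_0|^2+\frac83(\lambda_0+\mu)^2H^2}{2\mu|b_0|^2+4(\lambda_0+\mu)H^2}.$$

This is at least $\min\{2\mu,\frac23(\lambda_0+\mu)\}=\frac23(\lambda_0+\mu)$, which proves the first bound. On a nonplanar minimal surface the quotient equals $2\mu$, and $b$ has isolated zeros. Hence $G\le G^*-\mu/5$. The final strict inequality is equivalent to $\lambda_0<2\mu$. ∎

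**Remark 2.** A surface that is nearly optimal in shear must be flat on nearly all of its area. The large flat regions in Section 6 are therefore unavoidable.

### 5.2 The Schwarz P and D surfaces

We use the classical description of these surfaces [Schwarz 1890; Nitsche 1989]. Take the minimal disc spanning the quadrilateral with consecutive vertices

$$\begin{aligned}
\mathrm P:&\quad(1,0,0),\ (1,1,1),\ (0,1,0),\ (1,1,-1),\\
\mathrm D:&\quad(0,0,0),\ (0,1,-1),\ (1,1,-1),\ (1,0,-1).
\end{aligned}$$

Repeated half-turns about the sides extend it to a smooth embedded triply periodic surface with cubic symmetry. We call the copies of the disc *tiles*.

**Theorem 3.** *On Schwarz P, $E_A(\omega;\varepsilon)=0$ if and only if $\varepsilon$ is diagonal and traceless. On Schwarz D, $E_A(\omega;\varepsilon)=0$ if and only if $\varepsilon$ has zero diagonal.*

**Remark 3.** In Voigt notation, $C_{11}=C_{12}$ for P and $C_{44}=0$ for D. Young's modulus in a unit direction $d$ is $\min\{\varepsilon:\mathbf C_\epsilon:\varepsilon\mid d\cdot\varepsilon d=1\}$. It is therefore $o(\rho_\epsilon)$ unless $d$ is a body diagonal (for P) or a coordinate axis (for D).

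We first write equilibrium in asymptotic coordinates. Away from the zeros of its Hopf differential, a minimal surface has coordinates $(s_1,s_2)$ with metric $\Lambda^2(ds_1^2+ds_2^2)$ whose coordinate lines are asymptotic curves. Let $d_1,d_2$ be their unit tangents. Condition (4) says that

$$\sigma=\Lambda^{-1}(f_1\,d_1\otimes d_1+f_2\,d_2\otimes d_2).$$

Note that $|\sigma|^2dA=(f_1^2+f_2^2)\,ds_1ds_2$. If $X$ is the position vector, equilibrium reads $\sum_i\partial_i(\Lambda^{-1}f_i\,\partial_iX)=0$. Its normal component vanishes identically, and its tangential components are

$$\partial_1f_1=(\partial_1\log\Lambda)f_2,\qquad\partial_2f_2=(\partial_2\log\Lambda)f_1.\tag{5}$$

Thus $f_i$ has a trace on each line $s_i=\text{const}$, the same from both sides. The traction on that line is determined by this trace and is perpendicular to the line. We call a side of a tile *free* if its traction vanishes.

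**Lemma 1.** *Each tile is a rectangle in the coordinates $(s_1,s_2)$. The Hopf differential vanishes on it only at the $60^\circ$ corners, where it has simple zeros. If two sides meeting at a right angle are free for a self-stress, that stress vanishes on the tile.*

*Proof.* Straight lines are asymptotic curves, so the sides are geodesics of the flat cone metric $ds_1^2+ds_2^2$. In this metric each corner angle is a positive multiple of $\pi/2$, and every other zero on the tile contributes negatively to the Gauss–Bonnet formula. That formula forces four right angles and no other zeros. The tile is therefore a rectangle. At a zero of order $m$, a right angle of the flat metric corresponds to the surface angle $\pi/(m+2)$, which identifies the zeros.

For the last claim, use coordinates in which $f_1=0$ on $s_1=0$ and $f_2=0$ on $s_2=0$. Shorten the rectangle slightly in both directions, so that the coefficients of (5) are bounded. With $w=e^{-L(s_1+s_2)}$, integration by parts and (5) give

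$$L\int w(f_1^2+f_2^2)\le\int w\big(\partial_1(f_1^2)+\partial_2(f_2^2)\big)\le C\int w(f_1^2+f_2^2),$$

where $C$ does not depend on $L$. Take $L>C$ and exhaust the tile. ∎

*Proof of Theorem 3.* The kernel of $\mathbf C_A$ is invariant under the rotations of the cube. Hydrostatic, traceless diagonal and off-diagonal strains form three inequivalent irreducible representations. It suffices to test one strain in each. Hydrostatic strain has positive stiffness by (3), because $P$ is a self-stress of a minimal surface.

Let $\sigma=\Pi_{\mathcal S}(\mathbb P\varepsilon)$. If the half-turn about a side sends $\varepsilon$ to $-\varepsilon$, it sends $\sigma$ to $-\sigma$. If the side is $s_2=0$, the half-turn acts by $s_2\mapsto-s_2$. Then $f_2$ is odd in $s_2$, and the side is free.

*Surface P.* Take $\varepsilon=\mathrm{diag}(1,-1,0)$. All sides perpendicular to $e_3$ are free. Each tile has two right corners, with sides perpendicular to $e_i$ at one and to $e_j$ at the other. Call $\{i,j\}$ its type. By Lemma 1, $\sigma$ vanishes on tiles of types $\{1,3\}$ and $\{2,3\}$. All four neighbors of a tile of type $\{1,2\}$ have one of these types. Its sides are therefore free too, and $\sigma=0$ everywhere.

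*Surface D.* Take $\varepsilon=e_1\otimes e_2+e_2\otimes e_1$. All sides parallel to $e_1$ or $e_2$ are free. Say that a tile has type $\{i,j\}$ if it has sides parallel to $e_i$ and $e_j$. By Lemma 1, $\sigma$ vanishes on type $\{1,2\}$. On a tile of type $\{i,3\}$, the free side parallel to $e_i$ meets a diagonal side at a right angle. The half-turn about that diagonal side exchanges the other two axes, so the neighbor across it has type $\{1,2\}$. Hence the diagonal side is free, and again $\sigma=0$ everywhere.

It remains to show that off-diagonal strains have positive stiffness on P, and traceless diagonal strains on D. The required self-stresses are constructed in Appendix A. ∎

## 6 Construction of the middle surface

We now prove Proposition 1. We cut a plate lattice apart near its intersection lines and reconnect the pieces by thin tubes. The tubes transmit the stresses in $Z$ and no other loads.

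A *block* is a compact smooth solid in $\mathbb R^3$ with connected boundary. A *face* is a connected open planar part of its boundary. A *pad* is a small convex block with one designated face. Our surface consists of the boundaries of disjoint blocks, with small ellipses removed from their faces and joined in pairs by tubes. The blocks only describe the geometry: the elastic material is placed on the resulting surface.

### 6.1 A tube that transmits one force

**Lemma 2.** *Let $[x,x']$ be a segment not coplanar with a line $\ell$. Let $L$ and $L'$ be the planes through $\ell$ containing $x$ and $x'$. Every neighborhood of the segment contains an embedded annulus, called a* neck, *with the following properties.*

1. *It joins $L$ and $L'$ smoothly after small ellipses about $x$ and $x'$ are removed. It has flat collars in these planes and leaves them on the same sides as the segment.*
2. *For any force along $\ell$, it carries a smooth stress balancing end tractions whose wrenches are that force and its opposite.*
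3. *If it is part of a middle surface, every self-stress transmits through it a force along $\ell$.*

*Proof.* Put the origin on $\ell$ and let $d$ be its direction. The projective map

$$\Psi(y)=\frac{(1-y_3)x+y_3x'+y_2d}{1+y_1}$$

embeds $\{y_1>-1\}$, because $x,x',d$ are independent. It maps $y_3=0$ into $L$, $y_3=1$ into $L'$, and the part of the $y_3$-axis between them onto the segment.

Choose a smooth embedded profile $(r(s),z(s))$, $0\le s\le1$, with $r>0$ small and $z$ nondecreasing. Require $z=0$, $r'<0$ near $s=0$ and $z=1$, $r'>0$ near $s=1$. The surface $X(s,\phi)=\Psi(r\cos\phi,r\sin\phi,z)$ has property 1.

Put $q=1/r+\cos\phi$. Then $qX=a(s)+d\sin\phi$ for a vector function $a$. Both $q$ and $qX$ have zero mixed derivative, so

$$(q^2X_\phi)_s+(q^2X_s)_\phi=0.$$

Consequently the stress defined by

$$\sigma\,dA=q^2(X_s\otimes X_\phi+X_\phi\otimes X_s)\,ds\,d\phi$$

balances the end tractions $\pm q^2X_\phi\,d\phi$. We have

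$$q^2X_\phi=d+\frac dr\cos\phi+a\sin\phi,\qquad X\times q^2X_\phi=(a\times d)\cos\phi.$$

The resultant is $2\pi d$ and the moment about the origin is zero. Scaling the stress proves property 2.

For a self-stress $\sigma$, define the transmitted wrench by

$$w(R)=\int_{\rm neck}\sigma:\gamma(\chi R),\tag{6}$$

where $R$ is a rigid motion and $\chi$ is a cutoff equal to one near one end and zero near the other. The self-stress condition makes $w$ independent of the cutoff. Let $\chi$ vary only in one flat collar, and then only in the other. This shows that $w$ annihilates the rigid motions normal to $L$ on $L$, and those normal to $L'$ on $L'$.

These two three-dimensional spaces intersect in the rotations about $\ell$. Their sum has dimension five, and its annihilator consists of the forces along $\ell$. ∎

Testing a self-stress with $R$ on a block and $\chi R$ on its necks shows that **the neck forces acting on each block have zero total wrench**.

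### 6.2 A network that transmits one load

Call a face *accessible* from an open set $U$ if $U$ contains the outer half of a ball centered on that face.

**Lemma 3.** *Let $U$ be a connected open set disjoint from some given blocks. Let $D_1,\dots,D_p$, $p\ge1$, be faces accessible from $U$, with repetitions allowed. Let $w_j$ be a nonzero force in the plane of $D_j$, and suppose the $w_j$ have zero total wrench.*

*Then $U$ contains a finite connected system of pads and necks, called a* lock, *with one neck ending on $D_j$ for each $j$. Each neck has a nonzero nominal force along its line, and the terminal necks exert the forces $w_j$. The assignments of neck forces that balance every pad are exactly the multiples of the nominal assignment.*

*Proof.* *Step 1: an auxiliary truss.* Choose distinct points $x_j$ on the lines of action, and three generic points $p_1,p_2,p_3$. Resolve each $w_j$ into three nonzero forces along the bars $x_jp_l$. The resultants at the $p_l$ have zero total wrench, so forces along the sides of the triangle $p_1p_2p_3$ balance them. Discard any side carrying zero force. We obtain a connected truss in equilibrium under the loads $-w_j$, with all bar forces nonzero. It serves only to specify lines of action and need not lie in $U$.

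*Step 2: fixing the ratios at a joint.* Let $g_1,\dots,g_q$ be the forces acting on a joint $x$. They sum to zero. Choose a vector $c_0$ and put $c_j=c_{j-1}+g_j$, so that $c_q=c_0$. Take $c_0$ large and generic, pointing from $x$ toward a point of $U$. Then $c_{j-1}$ and $g_j$ are independent, and each plane $x+\mathrm{span}(c_{j-1},g_j)$ meets $U$.

Place disjoint pads in $U$ with their faces in these planes. Let pad $j$ receive the forces $g_j$, $c_{j-1}$ and $-c_j$, all acting through $x$. The last two link it to its cyclic neighbors. The only linear relation among these three forces is that their sum vanishes. Equilibrium of the pad therefore forces all three to have the same multiplier.

Do this at every joint. We obtain a connected graph of links whose only equilibria are the multiples of the nominal one. Each link joins two faces whose planes contain its line of action $\ell$.

*Step 3: embedding the links.* Removing disjoint convex pads leaves $U$ connected. By general position, we can represent the links by disjoint simple polygonal arcs in the remaining set. We choose them to leave their end faces transversally and outward, with no segment coplanar with the corresponding $\ell$.

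The angle about $\ell$ is strictly monotone along each segment. If its direction of change is the same on both sides of a vertex, insert a short generic backward segment there. Now, at every interior vertex, both segments lie on the same side of the plane through $\ell$ and that vertex.

Put a small pad on the other side, with its face in this plane and containing the vertex. Move the two segment ends slightly apart within the face, so that the segments become disjoint. Finally, replace all segments by sufficiently thin necks. Each new pad has two necks with the same line $\ell$, so its equilibrium passes the force on unchanged. ∎

### 6.3 Assembling the surface

Fix a basis $(\tau^a)$ of $Z$. We work in $\mathbb R^3/k\mathbb Z^3$, divided into unit cubes, with $k$ large. Constants below may depend on the $m_i$, on $Z$ and on the material, but not on $k$.

**Active cubes.** Choose $c_i\notin\mathbb Z$ so that the families $\{m_i\cdot x\in c_i+\mathbb Z\}$ have no plane in common. Our arrangement consists of the subfamilies

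$$L_i=\{m_i\cdot x\in c_i+k\mathbb Z\}.$$

The area of $L_i$ is $|m_i|k^2$, and no plane contains a grid vertex.

There are boundedly many intersection lines, each of length $O(k)$. Declare *active* every closed cube that meets one. Add three rows of cubes along the coordinate axes, and chains of cubes joining the lines to these rows. There are now $O(k)$ active cubes, and their lifts to $\mathbb R^3$ are connected through grid squares.

Let $F_i$ be the part of $L_i$ in the closed inactive cubes. The sets $F_i$ are disjoint, and

$$|F_i|=|m_i|k^2+O(k).$$

Their lifted components are bounded, because the $m_i$ span $\mathbb R^3$. The boundary of $F_i$ consists of segments on squares separating active from inactive cubes. We call these segments *ports*.

Every plane belongs to a fixed $\mathbb Z^3$-periodic arrangement. Hence, up to integer translation, only finitely many patterns of planes and active cubes occur within any fixed distance of a cube. **Each choice below is made once for each local pattern.** This makes all local bounds independent of $k$.

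**Pads between active cubes.** Consider a square shared by active cubes $Q$ and $Q'$. On its intersection with each $L_i$, take the traction $2\tau_i^a\xi$, where $\xi$ is the unit conormal in $L_i$ pointing into $Q$.

Write the total wrench of these tractions as a sum of a nonempty list of nonzero forces. Let them act at interior points of the square that lie off the arrangement. This is possible because forces at three noncollinear points generate all wrenches. For the zero wrench, use two opposite collinear forces. Choose different points for different $a$.

At each point we will put a pad, with its face containing the line of the force near that point and transversal to the square. Assign the force to $Q$ and its opposite to $Q'$.

**Blocks around the plates.** Choose $R>0$ so small that the ball of radius $2R$ about each port midpoint or pad point has three properties. It meets no other grid square. It contains no other pad point. It meets no plane of the arrangement other than that of the port. Take $0<r\ll R$, and give the pads just described diameter at most $r$.

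In each plane of $L_i$, let $g$ be the indicator of $\{\mathrm{dist}(\cdot,F_i)>2r\}$, mollified at radius $r$. By Sard's theorem there is a regular value $t\in(0,1)$ common to all patterns. For $0<h\ll r$, consider

$$\{x+sn_i:\ x\in L_i,\ s^2/h^2+g(x)/t\le1\}.$$

Keep the components that meet $F_i$. For small $r$ they are disjoint smooth blocks, lying within $4r$ of the sets $F_i$ and missing the pads. Each has connected boundary, namely the double of a connected planar domain. They have flat faces at heights $\pm h$ over the $r$-neighborhood of $F_i$. Put

$$F_i^\pm=F_i\pm hn_i,\qquad\omega^\flat=\bigcup_i(F_i^+\cup F_i^-).$$

For a port $e$ of an active cube $Q$, choose a triangle $T_e\subset L_i\cap Q$ with base $e$. Put its apex in the interior of $Q$, at distance less than $r$ from the midpoint of $e$. If $h$ is small, each triangle $T_e\pm hn_i$ contains a small disc in the interior of $Q$ near that midpoint.

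Write the wrench of the traction $\tau_i^a\xi$ on $e\pm hn_i$ as a sum of a nonempty list of nonzero in-plane forces. Assign these forces to $Q$, to be exerted through the corresponding disc.

**Locks.** Let $U_Q$ be the component of the interior of $Q$, minus the blocks, that contains the core $\{\mathrm{dist}(\cdot,\partial Q)>4r\}$. All the discs and pad faces assigned to $Q$ are accessible from $U_Q$. To see this, intersect the relevant ball of radius $R$ with the interior of $Q$ and the open outer half-space of the face. The result is convex, misses all blocks, and meets the core when $r\ll R$.

For each $a$, the forces assigned to $Q$ have zero total wrench. Indeed, the two offsets of a port together give twice the wrench on the port itself. The total is therefore, up to sign, the boundary wrench of the constant symmetric stresses $2\tau_i^a$ on the polygons $L_i\cap Q$, which vanishes.

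Apply Lemma 3 in $U_Q$ for each $a$. The locks can be made disjoint by choosing all their pads and arcs before thickening. Call the union over $Q$ of the locks with index $a$, together with their intermediate pads, *network $a$*.

Let $\omega_k$ be the resulting smooth closed embedded surface. Each network has a connected lift, and every plate block is attached to every network. Hence $\omega_k$ is open-cell. Finiteness of the patterns gives uniformly bounded curvature and

$$|\omega_k\setminus\omega^\flat|=O(k),\qquad|\omega_k|=2k^2\sum_i|m_i|+O(k).\tag{7}$$

The normal distributions converge as claimed, and Gauss–Bonnet gives genus $O(k)$.

### 6.4 Computing its stiffness

For $\zeta\in\mathcal H$, let $J\zeta$ equal $\zeta_i$ on $F_i^\pm$ and zero elsewhere. By (7),

$$\langle J\zeta,J\zeta'\rangle=\langle\zeta,\zeta'\rangle+O(k^{-1})\|\zeta\|\|\zeta'\|.\tag{8}$$

**Every element of $Z$ extends to a self-stress.** Start with $J\tau^a$. On the necks of network $a$, put the stresses of Lemma 2 with their nominal forces. It remains to balance the tractions on the pad faces and on the triangles $T_e\pm hn_i$, with their ellipses removed.

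On each such planar Lipschitz domain the tractions are in-plane and have zero wrench by construction. Korn's inequality and the Riesz theorem provide an $L^2$ stress balancing them. Extend these stresses by zero and add them. All boundary terms cancel.

By linearity, each $\tau\in Z$ gives a self-stress

$$\sigma^\tau=J\tau+e^\tau,\qquad e^\tau=0\text{ on }\omega^\flat,\qquad\|e^\tau\|\le Ck^{-1/2}\|\tau\|.\tag{9}$$

The estimate holds because $e^\tau$ consists of $O(k)$ pieces of finitely many types, while the total area has order $k^2$.

**The remaining self-stresses are negligible.** Let $\sigma$ be any self-stress. By Lemmas 2 and 3, its neck forces in each lock are one multiple of the nominal forces. The pads between active cubes equate the multipliers of neighboring locks with the same index. There is thus one multiplier for each network. Consequently

$$\sigma=\sigma^\tau+\sigma',$$

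where $\tau\in Z$ and $\sigma'$ transmits zero wrench through every neck.

Given $\zeta\in\mathcal H$, put $\eta_i=\mathbb P(n_i)^{-1}\zeta_i$. On a lift of each plate block of family $i$, test $\sigma'$ with the displacement $\eta_ix$, continued as $\chi\eta_ix$ along its necks. On a neck containing a point $x_0$, the term $\chi\eta_ix_0$ does no work, by (6). The remaining term $\chi\eta_i(x-x_0)$ has strain $O(\|\zeta\|)$. Summing over the blocks gives

$$\Big|\sum_i\int_{F_i^+\cup F_i^-}\sigma':\eta_i\Big|\le C\|\zeta\|\int_{\omega_k\setminus\omega^\flat}|\sigma'|.$$

By Cauchy–Schwarz and (7),

$$|\langle J\zeta,\sigma'\rangle|\le Ck^{-1/2}\|\zeta\|\|\sigma'\|.\tag{10}$$

Taking $\zeta=\tau$ and using (8) and (9), we get $\|\tau\|+\|\sigma'\|\le C\|\sigma\|$ for large $k$. If instead $\zeta\perp Z$, then (8)–(10) give $|\langle J\zeta,\sigma\rangle|\le Ck^{-1/2}\|\zeta\|\|\sigma\|$. Since $\sigma$ was arbitrary,

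$$\|\Pi_{\mathcal S}J\zeta\|\le Ck^{-1/2}\|\zeta\|\qquad\text{for }\zeta\perp Z.\tag{11}$$

**End of the proof.** Let $|\varepsilon|=1$, and write $\iota\varepsilon=\tau+\zeta$ with $\tau\in Z$ and $\zeta\perp Z$. Then

$$\mathbb P\varepsilon=\sigma^\tau+J\zeta+e,$$

where $e$ vanishes on $\omega^\flat$ and $\|e\|=O(k^{-1/2})$. By (3),

$$E_A(\omega_k;\varepsilon)=\|\sigma^\tau\|^2+2\langle J\tau,J\zeta\rangle+2\langle e^\tau,e\rangle+\|\Pi_{\mathcal S}(J\zeta+e)\|^2.$$

By (8), (9) and (11), this equals $\|\tau\|^2+O(1/k)$. Proposition 1 follows. ∎

## 7 Conclusion

At low density, requiring a single smooth open-cell shell of uniform thickness removes nothing from the closure of the attainable elastic tensors. Requiring a minimal surface does. It secures the optimal bulk modulus but loses more than a third of the mean shear modulus. On Schwarz P and D it loses entire families of shear modes.

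**Limitation and future work.** Our results concern linear elasticity in the thin limit and do not address buckling or strength. The surfaces of Section 6 have small features and one labyrinth of small volume, so their limiting behavior may require very thin shells. We have not determined the rate at which the soft moduli of P and D decay, nor whether the TPMS bound in Theorem 2 is sharp. The gyroid obeys that bound, but it contains no straight lines, and our method does not determine its null space.

## A The stiff shear modes of P and D

We complete the proof of Theorem 3 by a reflection argument. Suppose a patch $\Sigma$ bounded by sides of tiles carries a stress $\sigma$ that balances tractions perpendicular to those sides. Suppose also that $\varepsilon$ is invariant under the half-turns about them, and that

$$\int_\Sigma\sigma:\varepsilon\ne0.\tag{12}$$

These half-turns generate a finite group $\Gamma$ of isometries of the torus. Each reverses the traction on its own axis. The boundary terms of $\sum_{g\in\Gamma}g_*\sigma$ therefore cancel, so this sum is a self-stress. Its integral against $\varepsilon$ is $|\Gamma|$ times (12). Hence $E_A(\omega;\varepsilon)>0$ by (3).

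### A.1 Surface D

Take $\varepsilon=\mathrm{diag}(1,-1,0)$. Let $\Sigma$ be the disc formed by the six tiles around the origin. Its boundary is the hexagon of edges of $[-1,1]^3$ that avoid $\pm(1,1,1)$.

The form $n\times dX$ is closed on a minimal surface. We may therefore solve $d\psi=-n\cdot(e_1\times dX)$ on $\Sigma$. Put $\Phi=e_1\times X+\psi n$. Then

$$d\Phi=(e_1\cdot n)\,n\times dX+\psi\,dn$$

is tangential and traceless. The rule $\sigma(v\times n)=d\Phi(v)$ thus defines a symmetric tangential tensor. By Stokes' theorem it balances the traction $d\Phi$.

Along a side parallel to $e_i$, we have $e_i\cdot n=0$, so $e_i\cdot\Phi$ is constant. The traction is therefore perpendicular to the side. Also $\varepsilon\,dX$ is parallel to each side, so

$$\int_\Sigma\sigma:\varepsilon=-\oint\Phi\cdot\varepsilon\,dX=-\oint(e_1\times X)\cdot\varepsilon\,dX=-\oint x_3\,dx_2=\pm4.$$

This proves (12).

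### A.2 Surface P

Take $\varepsilon=e_1\otimes e_2+e_2\otimes e_1$. The surface is invariant under the coordinate reflections and under $x_1\leftrightarrow x_2$. Reflecting the generating tile in $x_1=0$ and $x_2=0$ gives four *inner* tiles. Their neighbors are eight *outer* tiles, the images under these symmetries of

$$O:\quad(1,0,0),\ (1,1,1),\ (2,0,1),\ (1,-1,1).$$

The twelve tiles form a patch $\Sigma$ whose boundary sides are parallel to $(1,\pm1,0)$.

**Constructing the stress.** On the inner tiles put the stress $\mathrm{sgn}(x_1x_2)P$. On $O$, solve (5) with matching tractions on the two sides through $(1,0,0)$. In coordinates based at that corner, the data are $f_2=\Lambda$ on $s_2=0$ and $f_1=-\Lambda$ on $s_1=0$.

We check that an $L^2$ solution exists. Divide the coordinate rectangle into a $3\times3$ grid with corner squares of side $\delta$, and solve in order of increasing coordinates. Away from the two $60^\circ$ corners the coefficients are bounded. Picard iteration then gives an $L^2$ solution with $L^2$ outgoing traces, and bounded data give a bounded solution.

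In a square at a $60^\circ$ corner, let $y_1,y_2\in(0,\delta)$ be the coordinate distances from that corner. The Hopf differential has a simple zero there, so $\Lambda$ is $|y|^{-1/3}$ times a smooth positive function of $(y_1+iy_2)^{2/3}$. Hence

$$|\partial_i\log\Lambda|\le\frac{y_i}{3|y|^2}+C|y|^{-1/3}.$$

Use the norm $\max\{\sup y_2^{2/5}|f_1|,\ \sup y_1^{2/5}|f_2|\}$. One incoming trace is bounded and the other is $\pm\Lambda$, so the data have finite norm. Moreover,

$$\int_0^\infty\frac{y_1^{3/5}}{3(y_1^2+y_2^2)}\,dy_1=\frac{\pi}{6\sin(\pi/5)}\,y_2^{-2/5}<0.9\,y_2^{-2/5}.$$

The integral operator of (5) therefore has norm at most $0.9+O(\delta^{2/3})$, and it is a contraction for small $\delta$. Since $2/5<1/2$, the solution and its outgoing traces lie in $L^2$.

Transfer this solution to the other outer tiles by the symmetries, changing its sign whenever the symmetry changes the sign of $\varepsilon$. All internal tractions match. Thus the stress balances its boundary tractions against test fields vanishing near the vertices. Logarithmic cutoffs remove this restriction, since the stress is in $L^2$ and the tractions are integrable.

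**Verifying (12).** The integral in (12) is the work of the boundary tractions on the displacement $\varepsilon x=(x_2,x_1,0)$. By symmetry, all eight outer tiles contribute equally.

On each of the two sides of $O$ in $\partial\Sigma$, the vector $\varepsilon x-2e_2$ is parallel to the side and does no work. By equilibrium of $O$, its contribution is therefore $-2e_2\cdot F$, where $F$ is the total force exerted on $O$ by its two inner neighbors.

The generating tile is in tension and pulls along its inward conormal. It lies in the convex hull of its four vertices. Along the side from $(1,0,0)$ to $(1,1,1)$, this conormal is consequently a nonnegative combination of $(0,1,-1)$ and $(-1,\frac12,-\frac12)$. Its second component is positive. The mirror tile is in compression and contributes the same second component. Hence $e_2\cdot F>0$, and (12) holds. ∎
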